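\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\og}{\overline{g}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\oGamma}{\overline{\Gamma_k^+}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Dirichlet principle for the $\sigma_k$-curvature]{A short proof of the Dirichlet principle for the $\sigma_k$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the Dirichlet principle of Case and Wang for the $\sigma_k$-curvature. A single convexity inequality gives minimality, uniqueness and the case of equality. Existence follows from a $C^{1,1}$ estimate up to the boundary, which we derive directly from the maximum principle.
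\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $(X,g_0)$ is a compact connected Riemannian manifold of dimension $N=n+1\geq3$ with nonempty boundary $M$. Viaclovsky's \emph{$\sigma_k$-curvature}~\cite{V00} of a metric $g$ is the $k$-th elementary symmetric function $\sigma_k^g$ of the eigenvalues of the Schouten tensor
\[ P^g=\frac1{n-1}\Bigl(\Ric-\frac{R}{2n}g\Bigr). \]
One writes $g\in\Gamma_k^+$ when $\sigma_1^g,\dotsc,\sigma_k^g$ are positive on $X$. S.~Chen~\cite{Chen09} found a boundary invariant $H_k$ such that the functional
\begin{equation}
\label{eqn:S}
 \mS_k(g):=\frac1{N-2k}\left[\int_X\sigma_k^g\,\dvol_g+\oint_MH_k^g\,\dvol_{\og}\right],\qquad \og:=g|_{TM},
\end{equation}
has conformal gradient $(\sigma_k,H_k)$ whenever $k\leq2$ or $g$ is locally conformally flat.

To fix the boundary metric, put $g_u:=e^{2u}g_0$ and
\[ \mC_k:=\left\{u\in C^\infty(X) : g_u\in\Gamma_k^+,\ u|_M=0\right\}. \]
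The $C^{1,1}$-closure $\overline{\mC_k}$ consists of the $C^1$-limits of $C^{1,1}$-bounded sequences in $\mC_k$. Our subject is the following theorem of Case and Wang~\cite[Theorem~1.1]{CW}.

\begin{thm}
\label{thm:main}
Suppose that $g_0\in\Gamma_k^+$, that $N\neq2k$, and that either $k\leq2$ or $g_0$ is locally conformally flat. Then exactly one $u_0\in\overline{\mC_k}$ satisfies $\sigma_k^{g_{u_0}}=0$ almost everywhere, and
\[ \mS_k(g_u)>\mS_k(g_{u_0})\qquad\text{for every } u\in\overline{\mC_k}\setminus\{u_0\}. \]
\end{thm}

Two conventions need comment. The normalization~\eqref{eqn:S} is that of~\cite[Proposition~2.3]{CW}. The factor $(N-2k)^{-1}$ is omitted in the introduction of~\cite{CW}, but it is needed for the inequality to have the stated direction when $N<2k$. Also, the closure is the one in which the compactness argument of~\cite[Section~4]{CW} produces $u_0$. The closure in norm contains only $C^2$ functions, and we do not assert that $u_0$ is $C^2$.

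The proof in~\cite{CW}, which is the only earlier one we know, has three parts. It constructs conformally covariant $(2k-1)$-linear operators on $X$ and $M$, and uses their joint symmetry to show that $\mS_k$ is convex in a suitable variable. It obtains uniqueness from a comparison principle for a degenerate equation. For existence it appeals to B.~Guan~\cite{Guan} for a $C^{1,1}$ bound which survives as the equation degenerates, noting that this statement does not appear explicitly in~\cite{Guan}.

We keep the idea of convexity, but we join two metrics by the path along which $e^{-2ku}$ is affine. Along this path the Schouten tensor exceeds a convex combination of its end values by a positive multiple of $|\nabla(u_1-u_0)|^2g_0$. Hence $\mS_k$ is strictly convex, even at degenerate metrics. This removes both the multilinear operators and the comparison principle, and it gives a remainder term:
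\begin{equation}
\label{eqn:remainder}
 \mS_k(g_u)-\mS_k(g_{u_0})\geq c\int_X|\nabla(u-u_0)|^{2k}\,\dvol_{g_0},
\end{equation}
where $c>0$ depends only on $N$, $k$, $\sup|u|$ and $\sup|u_0|$. Interpolation formulas of this kind are known. See Viaclovsky~\cite{V02} for the path with $e^{-u}$ affine, and Chu, Li and Li~\cite{CLL} for the path with $u$ affine.

We also prove the $C^{1,1}$ bound, so that we need only standard facts about $\Gamma_k^+$, linear elliptic theory and the Evans--Krylov theorem. Using the background metric to build a barrier follows~\cite{Guan}. The interior estimate is that of P.~Guan and G.~Wang~\cite{GW}, in the form given by S.~Chen~\cite{Chen05}. Bounding the double normal derivative through semiconcavity of the normal derivative is an idea of Krylov~\cite{Krylov}; see also Ivochkina, Trudinger and Wang~\cite{ITW}. Here the gradient term in the Schouten tensor makes that step short, and no condition on the shape of $M$ is needed (compare~\cite{Yuan}). We do not treat the Obata-type theorem of~\cite{CW}, which has since been improved in~\cite{ChenWei,Wu}.

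Section~\ref{sec:bg} fixes notation and derives the first variation formulas. Section~\ref{sec:convexity} proves the convexity inequality, and Section~\ref{sec:inequality} deduces Theorem~\ref{thm:main}. These three sections replace the arguments of~\cite{CW}. Section~\ref{sec:existence} replaces the appeal to~\cite{Guan}.

\section{Background}
\label{sec:bg}

From now on we assume the hypotheses of Theorem~\ref{thm:main}; in particular $k\leq N$. Derivatives, norms, traces and integrals refer to $g_0$ unless we say otherwise.

\subsection{Symmetric matrices}

For a symmetric $N\times N$ matrix $B$, the \emph{Newton tensor} $T_{j}(B)$ is the gradient of $\sigma_{j+1}$ at $B$. Its value on a unit vector $e$ is $T_j(B)(e,e)=\sigma_j(B|_{e^\perp})$. We also write $\Gamma_k^+$ for the set of matrices with $\sigma_1,\dotsc,\sigma_k>0$. The following facts are standard~\cite{CNS}.
\begin{enumerate}
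\item $\Gamma_k^+$ is an open convex cone containing the positive definite matrices, and on it $T_0,\dotsc,T_{k-1}$ are positive definite.
\item $F:=\sigma_k^{1/k}$ is concave on $\Gamma_k^+$.
\end{enumerate}
Write $F^{ij}$ for the first derivatives of $F$. Concavity and homogeneity give
\begin{equation}
\label{eqn:garding}
 F^{ij}(B)B_{ij}=F(B),\qquad F^{ij}(B)B'_{ij}\geq F(B')\qquad\text{for } B,B'\in\Gamma_k^+ .
\end{equation}
Expanding in $\lambda$ shows that, for $B\in\oGamma$ and $\lambda\geq0$,
\begin{equation}
\label{eqn:newton}
 T_{k-1}(B+\lambda I)=\sum_{j=0}^{k-1}\binom{n-j}{k-1-j}\lambda^{k-1-j}T_j(B)\geq\lambda^{k-1}I .
\end{equation}

\subsection{Conformal changes which fix the boundary metric}

With $P:=P^{g_0}$, the Schouten tensor of $g_u$ is
\begin{equation}
\label{eqn:schouten}
 P_u=P-\nabla^2u+du\otimes du-\tfrac12|\nabla u|^2g_0 .
\end{equation}
Let $\eta$ be the outward unit normal, and let $A=\nabla\eta$ be the second fundamental form of $M$. Chen's invariant is
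\[ H_k=\sum_{j=0}^{k-1}c_j\,\sigma_{2k-1-j,j},\qquad c_j=\frac{(2k-j-1)!\,(N-2k+j)!}{(N-k)!\,(2k-2j-1)!!\,j!}, \]
where $\sigma_{m,j}$ is the polarization of $\sigma_m$ evaluated on $j$ copies of $P|_{TM}$ and $m-j$ copies of $A$.

Suppose that $u|_M=0$, and put $s=\eta u$. The two arguments of $\sigma_{m,j}$ for the metric $g_u$ are then $P|_{TM}-sA-\frac12s^2\og$ and $A+s\og$. Their $s$-derivatives are $-(A+s\og)$ and $\og$, so
\[ \frac{d}{ds}\sigma_{m,j}=\frac{(m-j)(N-m)}{m}\,\sigma_{m-1,j}-j\,\sigma_{m,j-1}. \]
For $m=2k-1-j$, the number $c_j(m-j)(N-m)/m$ equals $(j+1)c_{j+1}$ if $j<k-1$, and equals $1$ if $j=k-1$. Thus the sum telescopes, and
\begin{equation}
\label{eqn:Hk}
 H_k^{g_u}=H_k^{g_0}+\int_0^{\eta u}\sigma_{k-1}\bigl(P|_{TM}-sA-\tfrac12s^2\og\bigr)\,ds .
\end{equation}

\begin{remark}
If $N<2k$, some $c_j$ contain factorials of negative integers, so the sum defining $H_k$ has to be interpreted. In these dimensions we take~\eqref{eqn:Hk} as the definition; the term $H_k^{g_0}$ only adds a constant to $\mS_k$. Nothing is lost by this. The proof of Lemma~\ref{lem:variation}, read backwards, shows that any boundary term for which $\mS_k$ has conformal gradient $(\sigma_k,H_k)$ satisfies~\eqref{eqn:Hk} after integration over $M$.
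\end{remark}

To record the first variations, set
\begin{align*}
 d\mu_u&:=\sigma_k^{g_u}\dvol_{g_u}=e^{(N-2k)u}\sigma_k(P_u)\dvol,\\
 \mQ_u(\phi,\Upsilon)&:=\int_Xe^{(N-2k)u}\bigl[T_{k-1}(P_u)(\nabla\phi,\nabla\Upsilon)+(N-2k)\sigma_k(P_u)\,\phi\Upsilon\bigr]\dvol .
\end{align*}
The next lemma is due to Viaclovsky~\cite{V00} and S.~Chen~\cite{Chen09}.

\begin{lem}
\label{lem:variation}
If $u,\phi,\Upsilon\in C^\infty(X)$ vanish on $M$, then
\[ \frac{d}{dt}\Big|_{t=0}\int_X\phi\,d\mu_{u+t\Upsilon}=\mQ_u(\phi,\Upsilon),\qquad
   \frac{d}{dt}\Big|_{t=0}\mS_k(g_{u+t\Upsilon})=\int_X\Upsilon\,d\mu_u . \]
\end{lem}

\begin{proof}
In this proof all quantities refer to $g_u$. The tensor $T_{k-1}$ is divergence-free. This is trivial for $k=1$, and it is the contracted Bianchi identity for $k=2$. In the locally conformally flat case it follows from the total symmetry of $\nabla P_u$~\cite{V00}. The variation of the Schouten tensor is $-\nabla^2\Upsilon$, so
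\[ \frac{d}{dt}\Big|_{t=0}d\mu_{u+t\Upsilon}=\bigl[(N-2k)\sigma_k\Upsilon-\operatorname{div}(T_{k-1}\nabla\Upsilon)\bigr]\dvol . \]
Integration against $\phi$ gives the first formula. Integration against $1$ produces the boundary term
\[ -\oint_MT_{k-1}(\eta,\eta)\,\eta\Upsilon=-\oint_M\sigma_{k-1}(P_u|_{TM})\,\eta\Upsilon . \]
By~\eqref{eqn:Hk}, this cancels the variation of $\oint_M H_k$, which gives the second formula.
\end{proof}

The quantities $\mS_k(g_u)$, $\int_X\phi\,d\mu_u$ and $\mQ_u(\phi,\Upsilon)$ are defined and jointly continuous for $u,\phi,\Upsilon$ in the space $\{w\in W^{2,2N}(X): w|_M=0\}$. Indeed, this space embeds in $C^1(X)$, the interior integrands are polynomials of degree at most $k$ in $\nabla^2u$, and~\eqref{eqn:Hk} involves only $\eta u$. Smooth functions are dense in this space. Therefore the integrated identities~\eqref{eqn:taylor} and~\eqref{eqn:weak} below, which Lemma~\ref{lem:variation} gives for smooth functions, hold for all $C^{1,1}$ functions vanishing on $M$.

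\section{Strict convexity}
\label{sec:convexity}

In this section we work in the class
\[ \mD_k:=\bigl\{u\in C^{1,1}(X) : u|_M=0,\ P_u\in\oGamma\text{ almost everywhere}\bigr\}. \]
It contains $\overline{\mC_k}$. Indeed, along a $C^{1,1}$-bounded sequence which converges in $C^1$ the tensors $P_u$ converge weakly in $L^2$, and the sections with values in the closed convex set $\oGamma$ form a weakly closed set.

The following inequality is the heart of the proof.

\begin{prop}
\label{prop:convexity}
Let $u_0,u_1\in\mD_k$ and $f=u_1-u_0$. Then
\[ \mS_k(g_{u_1})-\mS_k(g_{u_0})\geq\frac1{2k}\int_X(1-e^{-2kf})\,d\mu_{u_0}+c\int_X|\nabla f|^{2k}\dvol, \]
where $c>0$ depends only on $N$, $k$, $\sup|u_0|$ and $\sup|u_1|$.
\end{prop}

\begin{proof}
For $t\in[0,1]$, define $u_t$ by
\[ e^{-2ku_t}=(1-t)e^{-2ku_0}+te^{-2ku_1}. \]
Then $u_t$ lies between $u_0$ and $u_1$, and it vanishes on $M$. Put $D=1-t+te^{-2kf}$ and $\kappa=e^{-2kf}/D^2$, so that $\kappa\geq e^{-2k|f|}$. Differentiation gives
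\[ \dot u_t=\frac{1-e^{-2kf}}{2kD},\qquad \ddot u_t=2k\,\dot u_t^2,\qquad \nabla\dot u_t=\kappa\nabla f . \]
For smooth $u_0$ and $u_1$, Lemma~\ref{lem:variation} shows that the first two derivatives of $\mS_k(g_{u_t})$ are $\int_X\dot u_t\,d\mu_{u_t}$ and $\int_X\ddot u_t\,d\mu_{u_t}+\mQ_{u_t}(\dot u_t,\dot u_t)$. Taylor's formula and density now give, for all $u_0,u_1\in\mD_k$,
\begin{multline}
\label{eqn:taylor}
 \mS_k(g_{u_1})-\mS_k(g_{u_0})=\int_X\dot u_0\,d\mu_{u_0}\\
 +\int_0^1(1-t)\int_Xe^{(N-2k)u_t}\bigl[\kappa^2T_{k-1}(P_{u_t})(\nabla f,\nabla f)+N\sigma_k(P_{u_t})\,\dot u_t^2\bigr]\dvol\,dt .
\end{multline}

To estimate the bracket, set $\theta=te^{-2kf}/D\in[0,1]$. Then
\[ du_t=(1-\theta)\,du_0+\theta\,du_1,\qquad d\theta=-2k\,\theta(1-\theta)\,df,\qquad \theta(1-\theta)=t(1-t)\kappa . \]
Substituting into~\eqref{eqn:schouten}, we find that almost everywhere
\[ P_{u_t}=(1-\theta)P_{u_0}+\theta P_{u_1}+t(1-t)\kappa\Bigl[(2k-1)\,df\otimes df+\tfrac12|\nabla f|^2g_0\Bigr]. \]
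Thus $P_{u_t}=B+\lambda g_0$ with $B\in\oGamma$ and $\lambda=\frac12t(1-t)\kappa|\nabla f|^2$. Hence $\sigma_k(P_{u_t})\geq0$, and by~\eqref{eqn:newton} the bracket in~\eqref{eqn:taylor} is at least
\[ \Bigl(\frac{t(1-t)}2\Bigr)^{k-1}\kappa^{k+1}|\nabla f|^{2k}. \]
Integrating in $t$ finishes the proof.
\end{proof}

\section{The Dirichlet principle}
\label{sec:inequality}

We obtain $u_0$ as a limit of solutions of nondegenerate equations. These are supplied by the next result, which is proved in Section~\ref{sec:existence}.

\begin{thm}
\label{thm:existence}
For each $\tau\in(0,1]$ there is a $w_\tau\in\mC_k$ with $\sigma_k(P_{w_\tau})=\tau^k\sigma_k(P)$. The functions $w_\tau$ remain bounded in $C^2(X)$ as $\tau\to0$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Along some sequence $\tau\to0$, the functions $w_\tau$ converge in $C^1$ to a function $u_0\in\overline{\mC_k}$. For smooth $\phi$ vanishing on $M$, Lemma~\ref{lem:variation} gives
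\begin{equation}
\label{eqn:weak}
 \int_X\phi\,d\mu_{u_0}-\int_X\phi\,d\mu_{w_\tau}=\int_0^1\mQ_{(1-t)w_\tau+tu_0}(\phi,u_0-w_\tau)\,dt .
\end{equation}
The right side is $O(\|u_0-w_\tau\|_{C^1})$, and $\int_X\phi\,d\mu_{w_\tau}=O(\tau^k)$. Hence $\mu_{u_0}=0$; that is, $\sigma_k^{g_{u_0}}=0$ almost everywhere.

Proposition~\ref{prop:convexity} now yields~\eqref{eqn:remainder} for every $u\in\mD_k$, and in particular for every $u\in\overline{\mC_k}$. Since $u-u_0$ vanishes on $M$, the right side of~\eqref{eqn:remainder} is positive unless $u=u_0$. So $u_0$ is a strict global minimizer. The same argument applies to any other solution in $\mD_k$, and a functional has at most one strict global minimizer.
\end{proof}

\section{An existence theorem}
\label{sec:existence}

It remains to prove Theorem~\ref{thm:existence}. Write $g=g_0$ and $v=-w_\tau$. The problem becomes
\begin{equation}
\label{eqn:pde}
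 F(W)=\tau F(P),\qquad W:=P+\nabla^2v+dv\otimes dv-\tfrac12|\nabla v|^2g\in\Gamma_k^+,\qquad v|_M=0 .
\end{equation}
Fix $\tau_0\in(0,1)$, and let $v$ be a smooth solution with $0<\tau\leq\tau_0$. The positive constants $c$ and $C$, and those implicit in $O(\cdot)$, depend only on $(X,g)$, $k$ and $\tau_0$. Fix a smooth function $r$ which is positive in the interior of $X$ and equals the distance to $M$ near $M$.

By~\eqref{eqn:garding}, $\sum_lF^{ll}(W)\geq F(I)\geq1$. The tensor $a^{ij}:=F^{ij}(W)/\sum_lF^{ll}(W)$ is positive definite with trace one. The linearization of~\eqref{eqn:pde} is a positive multiple of
\[ L\phi:=a^{ij}\nabla^2_{ij}\phi+2a(dv,d\phi)-\langle\nabla v,\nabla\phi\rangle . \]
Let $B$ be the matrix of $W$ in an orthonormal frame along a geodesic or a coordinate line. Differentiating~\eqref{eqn:pde} along this curve, and using the concavity of $F$, gives
\begin{equation}
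\label{eqn:diff}
 a^{ij}B'_{ij}=O(1),\qquad a^{ij}B''_{ij}\geq-C .
\end{equation}

We begin with a barrier and a gradient bound.

\begin{lem}
\label{lem:C1}
We have $0\leq v\leq C$ and $|\nabla v|\leq C$. The function $\rho:=1-e^{-v}$ satisfies $L\rho\leq-c$ and $\rho\geq cr$.
\end{lem}

\begin{proof}
At an interior minimum of $v$ we would have $W\geq P$, contradicting $\tau<1$. So $v\geq0$. Since $\tr W>0$, we have $\Delta v\geq-\tr P$. Thus $v$ lies below the solution of $\Delta\bar v=-\tr P$, $\bar v|_M=0$. This bounds $v$ on $X$ and $|\nabla v|$ on $M$.

By~\eqref{eqn:garding}, $\langle a,W\rangle\leq\tau\langle a,P\rangle$. Also $\langle a,P\rangle\geq c$, because $P-cg\in\Gamma_k^+$ for small $c$. Therefore
\[ L\rho=e^{-v}\bigl(\langle a,W-P\rangle-\tfrac12|\nabla v|^2\bigr)\leq-c\,(1+|\nabla v|^2). \]
The first part of~\eqref{eqn:diff}, in parallel frames, and the Ricci identity give
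\begin{equation}
\label{eqn:grad}
 L|\nabla v|^2\geq2a^{ij}\nabla^2_{il}v\,\nabla^2_{jl}v-C(1+|\nabla v|^2).
\end{equation}
Hence $L(|\nabla v|^2-K\rho)>0$ for a large constant $K$, and the maximum principle bounds $|\nabla v|$. Now $|Lr|\leq C$, so $L(\varepsilon r-\rho)>0$ for a small constant $\varepsilon$. This gives $\rho\geq\varepsilon r$.
\end{proof}

If $k=1$, then~\eqref{eqn:pde} reads $\Delta v=\frac{N-2}2|\nabla v|^2-(1-\tau)\tr P$. The $L^p$ and Schauder estimates then bound $v$ in $C^2(X)$. So in the next three lemmas we assume that $k\geq2$.

The first of them reduces the $C^2$ bound to the boundary.

\begin{lem}
\label{lem:interior}
We have $|\nabla^2v|\leq Cr^{-2}$ and $\max_X|\nabla^2v|\leq C+\max_M\Delta v$.
\end{lem}

\begin{proof}
Put $z=\Delta v+|\nabla v|^2$. Since $\sigma_2(W)>0$, we have $|W|\leq\tr W$, and so $|\nabla^2v|\leq z+C$. The second part of~\eqref{eqn:diff}, summed over orthonormal directions, and the Ricci identity give
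\[ L\Delta v\geq|\nabla^2v|^2-2a^{ij}\nabla^2_{il}v\,\nabla^2_{jl}v-C(1+|\nabla^2v|). \]
Adding~\eqref{eqn:grad} yields $Lz\geq cz^2-C$. Thus $z\leq C$ at an interior maximum of $z$. Since $z\geq-C$, the second claim follows. At a positive maximum of $z-Kr^{-2}$ we would have $cK^2r^{-4}-C\leq Lz\leq CKr^{-4}$, which is false for large $K$. This proves the first claim.
\end{proof}

Near $M$, write $g=h_r+dr^2$ on a collar $M\times[0,\delta_0]$, where $\delta_0\leq1$ is so small that $\frac12h\leq h_r\leq2h$ for $h:=h_0$. Let $\onabla$ be the connection of $h$, acting on each slice $M\times\{r\}$. Put $s:=\partial_rv|_M$. By Lemma~\ref{lem:C1}, $c\leq s\leq C$. The key step is that $s$ is semiconcave.

\begin{lem}
\label{lem:semiconcave}
We have $\onabla^2s\leq Ch$.
\end{lem}

\begin{proof}
On $M\times[0,\delta]$ consider
\[ q:=\lambda_{\max}(\onabla^2v)+20|\onabla v|_h^2-K\rho, \]
where $\lambda_{\max}$ is the largest eigenvalue with respect to $h$. The constants $C$ below do not depend on $\delta\leq\delta_0$ or on $K\geq1$. We claim that $q\leq0$ if we fix first $\delta$ small and then $K$ large. The lemma follows on dividing the inequality $\onabla^2v\leq K\rho h$ by $r$ and letting $r\to0$.

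We have $q=0$ at $r=0$. By Lemmas~\ref{lem:C1} and~\ref{lem:interior}, $q<0$ at $r=\delta$ once $K$ is large in terms of $\delta$. So if the claim fails, $q$ has a positive maximum at an interior point $x=(y,r_0)$.

Take normal coordinates for $h_{r_0}$ at $y$, with $\partial_1$ a top eigenvector of $\onabla^2v$ at $x$, and take $r$ as the last coordinate. Subscripts on $v$ denote partial derivatives, and Greek indices run from $1$ to $n$. At $x$,
\[ g_{ij}=\delta_{ij},\qquad \partial_\alpha g_{ij}=0,\qquad |dh_{11}|\leq C\delta . \]
The last bound holds because $h$ is independent of $r$ and $h-h_{r_0}=O(\delta)$ in $C^1(M)$. Set $G:=\sum_\alpha a^{ij}v_{\alpha i}v_{\alpha j}$. By the Cauchy--Schwarz inequality, $a^{ij}\xi_iv_{\alpha j}=O(\sqrt G)$ for any bounded $\xi$.

We apply~\eqref{eqn:diff} to $B=EWE$, where $E=(g_{ij})^{-1/2}$ and $\partial_\alpha E(x)=0$. The first part gives $Lv_\alpha=O(1)$ at $x$. Consequently,
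\begin{equation}
\label{eqn:tangential}
 L|\onabla v|_h^2\geq\tfrac12G-C,\qquad L(\onabla^2_{11}v)=Lv_{11}+O(1+\sqrt G),
\end{equation}
since $\onabla^2_{11}v-v_{11}$ is a smooth linear combination of the $v_\alpha$. The last row and column of $E$ are constant, so the second part of~\eqref{eqn:diff} gives
\[ a^{ij}\partial_1^2W_{ij}\geq-C-2a^{ij}(\partial_1^2E)_{i\alpha}W_{\alpha j}\geq-C(1+\sqrt G). \]
On the other hand, differentiating the formula for $W$ twice gives, at $x$,
\[ a^{ij}\partial_1^2W_{ij}=Lv_{11}+2a^{ij}v_{1i}v_{1j}-|dv_1|^2+O(1+|dv_1|). \]
The term $|dv_1|^2$ absorbs the error $O(|dv_1|)$. Together with~\eqref{eqn:tangential}, this yields
\begin{equation}
\label{eqn:second}
 L(\onabla^2_{11}v)\geq\tfrac12v_{11}^2-4G-C .
\end{equation}

Let $\Phi:=20|\onabla v|_h^2-K\rho-q(x)$. The function $\onabla^2_{11}v+h_{11}\Phi$ is nonpositive near $x$ and vanishes at $x$. At $x$ we have $\frac12\leq h_{11}\leq2$ and
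\begin{gather*}
 |\Phi|\leq C(1+|v_{11}|),\qquad h_{11}L\Phi\geq5G+cK-C,\\
 |a(dh_{11},d\Phi)|\leq C\delta\,(K+\sqrt G).
\end{gather*}
The product rule and~\eqref{eqn:second} therefore give
\begin{align*}
 0\geq L\bigl(\onabla^2_{11}v+h_{11}\Phi\bigr)&\geq\tfrac12v_{11}^2+G+(c-C\delta)K-C\bigl(1+|v_{11}|+\sqrt G\bigr)\\
 &\geq(c-C\delta)K-C .
\end{align*}
This is impossible for $\delta$ small and $K$ large.
\end{proof}

One more use of the barrier controls the double normal derivative.

\begin{lem}
\label{lem:normal}
We have $\Delta v\leq C$ on $M$.
\end{lem}

\begin{proof}
Follow a unit-speed geodesic of $M$ for time one in the direction of $-\onabla s$. Lemma~\ref{lem:semiconcave} and Taylor's formula give $0\leq s-|\onabla s|+C$ at its starting point. Thus $|\onabla s|\leq C$.

Extend $s$ to the collar so that it is independent of $r$. Then $\nabla^2(s^2)\leq Cg$, and so $L(s^2)\leq C$. By~\eqref{eqn:grad} and Lemma~\ref{lem:C1}, for large $K$ the function
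\[ \Psi:=|\nabla v|^2-s^2-K\rho \]
satisfies $L\Psi>0$ in the collar and $\Psi\leq0$ at $r=\delta_0$. It also vanishes on $M$. Hence $\Psi\leq0$, and on $M$,
\[ 0\geq\partial_r\Psi=2s\,\partial_r^2v-Ks . \]
Since $s>0$, we get $\partial_r^2v\leq K/2$. Finally, $\Delta v=\partial_r^2v+O(1)$ on $M$, because $v|_M=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
The operator $L$ is elliptic and has no term of order zero, so its Dirichlet problem is uniquely solvable. By the implicit function theorem and Schauder theory, the set of $\tau\in(0,1]$ for which~\eqref{eqn:pde} has a smooth solution is open. It contains $\tau=1$, with $v=0$, and hence it contains an interval $[\tau_0,1]$ with $0<\tau_0<1$.

For $\tau\leq\tau_0$, the estimates above give $\|v\|_{C^2(X)}\leq C$, independently of $\tau$. While $\tau$ stays away from zero, $W$ therefore stays in a compact subset of $\Gamma_k^+$, on which $F$ is uniformly elliptic. We now use the Evans--Krylov theorem~\cite[Chapter~17]{GT}: for a smooth, concave, uniformly elliptic equation with smooth Dirichlet data, a $C^2$ bound implies a $C^{2,\gamma}$ bound up to the boundary for some $\gamma>0$. Schauder theory then bounds all higher derivatives. So the set of solvable $\tau$ is also closed in $(0,\tau_0]$, and it is all of $(0,1]$.
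\end{proof}

\end{document}
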